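\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\newcommand{\bA}{\bm{A}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Compressive isometries for sinusoidal mixtures from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ramasamy, Venkateswaran and Madhow showed that $O(\epsilon^{-2}K\log(NK\epsilon^{-1}\delta^{-1}))$ random projections preserve, to relative accuracy $\epsilon$, the norm of every mixture of $K$ sinusoids of length $N$ whose matrix of sinusoids has smallest singular value at least $\delta$. In this paper, we give a short proof that uses no frequency grid, net, norming set or chaining. Our contributions are as follows: (a) We pass from one signal to all signals by counting the monomials in a power of the distortion and applying the Cauchy--Schwarz and Markov inequalities once each. This shows that $O(\epsilon^{-2}K\log(NK))$ projections suffice, for any window and with no condition on $\delta$. (b) We obtain the tangent plane and pairwise isometries, which preserve the Cram\'er--Rao and Ziv--Zakai bounds, as immediate consequences for every $K$. (c) We show that a finer count in the same proof gives $O(\epsilon^{-2}K\log(eN/K))$, the usual rate for frequencies on the DFT grid.
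\end{abstract}

\section{Introduction}

A few random projections are enough to measure the energy of one fixed signal accurately. Compressive parameter estimation asks for more: a single draw of the projections must work for a whole continuum of signals. Ramasamy, Venkateswaran and Madhow \cite{RVM} observed that, once such a uniform guarantee holds, compression from $N$ samples to $M$ affects the standard estimation bounds in additive white Gaussian noise (AWGN) only through an SNR factor of about $M/N$. Their main technical theorem \cite[Theorem 4]{RVM} supplies the guarantee for mixtures of $K$ sinusoids. Two companion theorems treat tangent planes and pairs of single sinusoids.

The customary route to uniformity is to test finitely many signals and approximate the rest. Sinusoids with nearby frequencies make this awkward: they can almost cancel, so that a small approximation error may exceed the signal itself. This is why a singular value $\delta$ appears in \cite{RVM}, and why a separate argument is needed there for closely spaced frequencies. Here, we select no test signals. We bound the distortion of every mixture by its own moment of high order, multiplied by a random factor common to all mixtures. The bound scales with the energy of the mixture, so cancellation does no harm.

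\noindent{\bf Contributions:} All of our results come from the same argument.\\
{\it A short proof:} The $k$th power of the distortion is a polynomial in the gains and the phasors $e^{j\omega_l}$ and their conjugates, with at most $(kN)^{4K}$ random coefficients. After we orthonormalize these coefficients, the Cauchy--Schwarz inequality produces the common factor, and Markov's inequality shows that it is at most $2$ with high probability (Theorem~\ref{thm:main}). The only other input is the standard estimate for one fixed vector, which we also prove.\\
{\it All isometries at once:} Theorems 3, 4 and 5 of \cite{RVM} follow, without their hypotheses on singular values or side-lobes. So does pairwise isometry at arbitrary frequencies for $K>1$, which was left open there.\\
{\it Number of measurements:} Accounting for the symmetry among the sinusoids replaces $\log(NK)$ by $\log(eN/K)$ (Theorem~\ref{thm:sharp}). This refinement is not needed to recover the results of \cite{RVM}.

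\section{Related work}

The proof in \cite{RVM} follows the covering approach of \cite{BDDW,BW}. It places the frequencies on a grid, covers each resulting subspace by a net, takes a union bound, and controls the rounding error in terms of $\delta$. For a pair of sinusoids, a Taylor expansion and an analysis of the window's spectrum then remove the separation requirement. General results for manifolds and parametrized families of subspaces appear in \cite{EW,Dirksen,MR}. These use chaining, and take geometric or covering estimates for the family as input.

Isometries without frequency separation are available by heavier means. Wu, Cai, Xu and Yang \cite{WCXY} prove a lifted restricted isometry property with $O(\epsilon^{-2}K\log^2N)$ Gaussian measurements. It covers sinusoidal mixtures under the particular window induced by the Hankel lifting. Their proof combines a bound on suprema of chaos processes, the majorizing measure theorem and a norm estimate for random Hankel matrices.

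The closest result to ours is that of Zhang and Kileel \cite{ZK}, who show that $O(\epsilon^{-2}r\log(2rd))$ sub-Gaussian measurements preserve norms on the image of any polynomial map of degree $d$ in $r$ variables. Sinusoidal mixtures lie in such an image. Up to constants, therefore, the statement of Theorem~\ref{thm:main} and its corollary can already be deduced from \cite{ZK}, and our contribution there is the proof. Their argument normalizes the signals, passes to the Zariski closure, and bounds its degree using B\'ezout's theorem. It then takes a union bound over a finite {\it norming set}, on which polynomials nearly attain their maxima. This set comes from a theorem of Altschuler and Parrilo \cite{AP}, which rests on a bound for Hilbert functions, interpolation nodes and a tensorization argument. We share with these works the idea of raising a polynomial to a high power and counting dimensions. However, we work in the space of random variables rather than on the set of signals. This removes both the algebraic geometry and the norming set.

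The device of taking a power, whitening and applying Cauchy--Schwarz is not ours. Lata{\l}a and Nayar \cite{LN} use it to compare weak and strong moments of random vectors, and Barvinok \cite{Barvinok} uses a related argument to bound maxima of functions on group orbits. The theorem in \cite{LN} is expressed through the ambient dimension, which for our quadratic forms is of order $N^2$ and yields no compression. Our observation is that the same device, with the dimension counted in the signal parameters, proves the isometry directly. We have not found this proof, or the rate in Theorem~\ref{thm:sharp} for unrestricted frequencies, in earlier work.

\vspace{0.075in}
\noindent{\bf Outline:} Section~\ref{sec:model} sets up the model and states the estimate for a fixed vector. Section~\ref{sec:bounds} recalls why isometries preserve estimation bounds. Section~\ref{sec:main} contains the main theorem, its proof and its consequences. Appendix~\ref{app:moment} proves the estimate for a fixed vector, and Appendix~\ref{app:sharp} gives the finer count.

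\section{Compressive measurements}
\label{sec:model}

A differentiable signal $\bs(\btheta)\in\mathbb{C}^N$, with $N\ge2$ and a real parameter vector $\btheta$, is observed through
\begin{equation}
\mathbf{y}=\bA\bs(\btheta)+\mathbf{z},\qquad \mathbf{z}\sim\mathcal{CN}(\mathbf{0},\sigma^2\Id).
\label{eq:model}
\end{equation}
As in \cite{RVM}, the $M\times N$ matrix $\bA$ has independent entries, each uniform on $\{\pm1,\pm j\}/\sqrt N$. Put $c_\pm=(1\pm\epsilon)\sqrt{M/N}$. We call $\bA$ an {\it $\epsilon$-isometry} on a set if every vector $\bv$ in the set satisfies
\begin{equation}
c_-\Vert\bv\Vert\le\Vert\bA\bv\Vert\le c_+\Vert\bv\Vert.
\label{eq:iso}
\end{equation}
Two sets matter for estimation.

\noindent{\bf Pairwise $\epsilon$-isometry:} Inequality (\ref{eq:iso}) holds for all differences $\bv=\bs(\btheta)-\bs(\btheta')$.

\noindent{\bf Tangent plane $\epsilon$-isometry:} Inequality (\ref{eq:iso}) holds for all $\bv=\sum_i a_i\,\partial\bs(\btheta)/\partial\theta_i$ with real $a_i$.

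We study (\ref{eq:iso}) through the {\it distortion}
\begin{equation}
\Delta(\bv)=\frac NM\Vert\bA\bv\Vert^2-\Vert\bv\Vert^2
=\bv^H\Big(\frac NM\bA^H\bA-\Id\Big)\bv.
\label{eq:distortion}
\end{equation}
The following is the moment form of the usual concentration bound for one vector. It involves no signal model, and is proved in Appendix~\ref{app:moment}.

\begin{lemma}\label{lem:moment}
For every fixed $\bv\in\mathbb{C}^N$ and integer $k\ge1$,
\[
\big(\E\,\Delta(\bv)^{2k}\big)^{1/(2k)}\le 11\max\big\{\sqrt{k/M},\,k/M\big\}\,\Vert\bv\Vert^2.
\]
\end{lemma}

\section{From isometries to estimation bounds}
\label{sec:bounds}

The link between isometries and estimation already has a short proof in \cite{RVM}. We recall it for completeness, and claim no novelty in this section.

Replace $\bA$ in (\ref{eq:model}) by a general matrix $\bPhi$. The Cram\'er--Rao bound (CRB) is the inverse of the Fisher information matrix $F(\bPhi,\btheta)$, whose quadratic form is
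\begin{equation}
\ba^TF(\bPhi,\btheta)\ba=\frac{2}{\sigma^2}\Big\Vert\bPhi\sum_i a_i\frac{\partial\bs(\btheta)}{\partial\theta_i}\Big\Vert^2.
\label{eq:fim}
\end{equation}
Given a prior density $p$, let $P_{\bPhi}(\btheta,\btheta')$ be the least error probability in deciding between $\btheta$ and $\btheta'$ with prior odds $p(\btheta):p(\btheta')$. The Ziv--Zakai bound (ZZB) for estimating $\ba^T\btheta$ is
\begin{multline}
Z(\bPhi,\ba)=\frac12\int_0^\infty\Big[\sup_{\bu:\,\ba^T\bu\ge t}\int\big(p(\btheta)+p(\btheta+\bu)\big)\\
\times P_{\bPhi}(\btheta,\btheta+\bu)\,d\btheta\Big]\,t\,dt.
\label{eq:zzb}
\end{multline}

\begin{proposition}[{\cite[Theorems 1 and 2]{RVM}}]\label{prop:bounds}
Let $0<\epsilon<1$. Tangent plane and pairwise $\epsilon$-isometry imply, respectively, that for all $\btheta$ and $\ba$,
\begin{gather*}
F(c_-\Id,\btheta)\preceq F(\bA,\btheta)\preceq F(c_+\Id,\btheta),\\
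Z(c_+\Id,\ba)\le Z(\bA,\ba)\le Z(c_-\Id,\ba).
\end{gather*}
\end{proposition}
\begin{IEEEproof}
Substituting (\ref{eq:iso}) in (\ref{eq:fim}) gives the first line. For the second, the binary test has a sufficient statistic distributed as $\mathcal{N}(\pm d/2,\sigma^2/2)$, where $d=\Vert\bPhi(\bs(\btheta)-\bs(\btheta'))\Vert$. Scaling this statistic down and adding independent noise simulates any smaller $d$. Hence $P_{\bPhi}$ is non-increasing in $d$, and we may apply (\ref{eq:iso}) pointwise inside (\ref{eq:zzb}).
\end{IEEEproof}

\section{Isometries for mixtures of sinusoids}
\label{sec:main}

Fix any window $h_1,\dots,h_N\in\mathbb{C}$, and let $\bx(\omega)$ be the sinusoid with entries $h_ne^{j\omega(n-(N+1)/2)}$. The set of all mixtures of $K$ sinusoids is
\[
\cS_K=\Big\{\sum_{l=1}^K g_l\bx(\omega_l):\ g_l\in\mathbb{C},\ \omega_l\in\mathbb{R}\Big\}.
\]

\begin{theorem}\label{thm:main}
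Let $\epsilon>0$ and $0<\rho<1$, and set
\begin{equation}
k=\big\lceil 4K\log_2(4KN)+\log_2(1/\rho)\big\rceil.
\label{eq:k}
\end{equation}
If $M\ge(22/\epsilon)^2\,k$, then $\bA$ is an $\epsilon$-isometry on $\cS_K$ with probability at least $1-\rho$.
\end{theorem}

\begin{IEEEproof}
{\bf Counting monomials:} With $z_l=e^{j\omega_l}$ and $b_l=g_le^{-j\omega_l(N-1)/2}$, a mixture $\bv\in\cS_K$ has entries
\[
v_n=h_n\sum_{l=1}^K b_lz_l^{\,n-1}.
\]
By (\ref{eq:distortion}), $\Delta(\bv)$ is a polynomial in the $4K$ quantities $b_l,\bar b_l,z_l,\bar z_l$, of degree less than $N$ in each. Therefore $\Delta(\bv)^k$ is a linear combination of
\begin{equation}
D=(kN)^{4K}\le(4KN)^{4K}\,2^k\le\rho\,4^k
\label{eq:count}
\end{equation}
fixed monomials, with coefficients that are functions of $\bA$. The first inequality is $t\le2^t$ at $t=k/(4K)$, and the second is (\ref{eq:k}).

\noindent{\bf Cauchy--Schwarz:} The $D$ coefficients are random variables on a finite probability space. Choose an orthonormal basis $\xi_1,\dots,\xi_R$ of their span, $R\le D$, for the inner product $\E[\xi\bar\eta]$. Expanding the coefficients in this basis gives
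\[
\Delta(\bv)^k=\sum_{i=1}^R\xi_i\,\psi_i(\bv),\qquad\bv\in\cS_K,
\]
with deterministic $\psi_i(\bv)$. By orthonormality, $\sum_i|\psi_i(\bv)|^2=\E\,\Delta(\bv)^{2k}$. Setting $W=\sum_i|\xi_i|^2$, we obtain
\begin{equation}
\Delta(\bv)^{2k}\le W\cdot\E\,\Delta(\bv)^{2k}\qquad\text{for all }\bv\in\cS_K.
\label{eq:key}
\end{equation}

\noindent{\bf Markov:} The factor $W$ does not depend on $\bv$, and $\E W=R\le\rho\,4^k$. Thus $W\le4^k$ with probability at least $1-\rho$. On this event, taking $2k$th roots in (\ref{eq:key}) and using Lemma~\ref{lem:moment} yields
\[
|\Delta(\bv)|\le2\big(\E\,\Delta(\bv)^{2k}\big)^{1/(2k)}\le\max\{\epsilon,\epsilon^2\}\,\Vert\bv\Vert^2
\]
for all $\bv\in\cS_K$. This gives (\ref{eq:iso}), since $|t^2-1|\le\max\{\epsilon,\epsilon^2\}$ implies $|t-1|\le\epsilon$ for $t\ge0$.
\end{IEEEproof}

\noindent{\bf Remarks:}

\noindent$\bullet$ The distribution of $\bA$ matters only through Lemma~\ref{lem:moment}. That lemma holds, with another constant, for i.i.d.\ zero-mean sub-Gaussian entries of variance $1/N$. In this case the $D$ coefficients are square-integrable, and their expansions hold outside a single null set. The proof therefore also covers the Gaussian and sub-Gaussian matrices mentioned in \cite{RVM}.

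\noindent$\bullet$ The signal model matters only through the count (\ref{eq:count}). If the entries of $\bv$ are polynomials of degree at most $d\ge1$ in $r$ real parameters, we may take $D=(2dk+1)^r\le(3dr)^r2^k$. This recovers the sub-Gaussian bound of \cite{ZK} for polynomial images, and covers damped and multidimensional sinusoids.

\subsection{Pairwise and tangent plane isometries}

Since Theorem~\ref{thm:main} allows frequencies to approach one another, differences and derivatives need no separate analysis.

\begin{corollary}[of Theorem~\ref{thm:main}]
Let $M$ satisfy the hypothesis of Theorem~\ref{thm:main} with $2K$ in place of $K$. With probability at least $1-\rho$, inequality (\ref{eq:iso}) holds simultaneously for
\begin{enumerate}
\item[(i)] all differences of two members of $\cS_K$;
\item[(ii)] all vectors $\sum_{l=1}^K\big(q_l\,\bx(\omega_l)+q_{K+l}\,d\bx(\omega_l)/d\omega\big)$, with $q_1,\dots,q_{2K}\in\mathbb{C}$ and $\omega_1,\dots,\omega_K\in\mathbb{R}$.
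\end{enumerate}
On the same event, if $\epsilon<1$, both conclusions of Proposition~\ref{prop:bounds} hold for estimating the gains and frequencies of $K$ sinusoids.
\end{corollary}
\begin{IEEEproof}
The vectors in (i) belong to $\cS_{2K}$. Replacing each derivative by a difference quotient shows that those in (ii) are limits of members of $\cS_{2K}$, and (\ref{eq:iso}) is preserved under limits. Every tangent vector of the model has the form (ii).
\end{IEEEproof}

\subsection{Number of measurements needed}

We now check that these results contain those of \cite{RVM}, where $\sum_n|h_n|^2=1$. For $\rho=(NK)^{-K}$, say, Theorem~\ref{thm:main} and its corollary need
\begin{equation}
M=O\big(\epsilon^{-2}K\log(NK)\big),
\label{eq:rate}
\end{equation}
and beyond this point the failure probability falls exponentially in $\epsilon^2M$. We may assume $\epsilon<\sqrt N$, since otherwise (\ref{eq:iso}) follows from $\Vert\bA\Vert_F=\sqrt M$.

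\noindent$\bullet$ Theorems 4 and 3 of \cite{RVM} assert (\ref{eq:iso}) on subsets of $\cS_K$ and of the vectors in (ii), respectively, with $M=O(\epsilon^{-2}K\log(NK\epsilon^{-1}\delta^{-1}))$. In each case, $\delta$ is a lower bound on the smallest singular value of a matrix with unit columns, so $\delta\le1$. Thus $NK\epsilon^{-1}\delta^{-1}\ge\sqrt{NK}$, and both theorems follow from (\ref{eq:rate}).

\noindent$\bullet$ Theorem 5 of \cite{RVM} is (i) for $K=1$, under conditions on the window, with $M=O(\epsilon^{-2}\log(N\epsilon^{-1}(1-\tau\chi)^{-1}\zeta^{-1}\alpha^{-1}))$. Here $\tau\chi\in[0,1)$, while $\alpha^2$ and $\zeta$ are the second moment and the variance of $(n-(N+1)/2)/N$ under the weights $|h_n|^2$. Hence $1-\tau\chi$, $\zeta$ and $\alpha$ are all at most $1$, and this theorem also follows from (\ref{eq:rate}).

The count (\ref{eq:count}) ignores the fact that relabeling the sinusoids leaves a mixture unchanged. Using this fact gives the following improvement, proved in Appendix~\ref{app:sharp}.

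\begin{theorem}\label{thm:sharp}
For $K\le N$, Theorem~\ref{thm:main} remains true with
\[
k=\big\lceil 2K\log_2(134N/K)+\log_2(1/\rho)\big\rceil.
\]
\end{theorem}

\noindent{\bf Remark:} For the constant window, $\cS_K$ contains every vector that is $K$-sparse in the DFT basis. For $K\ge2$ and small fixed $\epsilon$, any $\epsilon$-isometry on these vectors has $\Omega(K\log(eN/K))$ rows \cite[Corollary 10.8]{FR}. The dependence on $K$ and $N$ in Theorem~\ref{thm:sharp} is therefore optimal.

\section{Conclusions and Future Work}

The isometry theorems for compressive frequency estimation follow from one inequality, (\ref{eq:key}), together with a count of monomials and the moments of a single projected vector. The spacing of the frequencies and the shape of the window play no role. Closely spaced frequencies may well be hard to estimate, but as measured by the CRB and ZZB, compression adds only an SNR loss of about $M/N$ to that difficulty.

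We have not optimized the constants, and they are too large to serve as design rules at moderate $N$. Since (\ref{eq:key}) accepts exact moments and exact dimensions, it would be of interest to see how close it can come to the numbers of measurements observed in the simulations of \cite{RVM}.

\appendices

\section{Proof of Lemma~\ref{lem:moment}}
\label{app:moment}

We use the standard comparison with Gaussian moments (see, e.g., \cite{Achlioptas}). By scaling, let $\Vert\bv\Vert=1$. Then $M\Delta(\bv)$ is a sum of $M$ independent copies of $Y-1$, where $Y=|\sum_nw_nv_n|^2$ and the $w_n$ are independent and uniform on $\{\pm1,\pm j\}$. Note that $\E Y=1$.

Expand $\E Y^m$ as a sum over $2m$-tuples of indices. Since $w_n$ and $-w_n$ have the same law, a tuple contributes only if its positions can be grouped into pairs carrying equal indices. For each of the $(2m-1)!!$ pairings, the contributions have total modulus at most $\Vert\bv\Vert^{2m}=1$. Hence $\E Y^m\le(2m-1)!!\le2^mm!$, and for $|\lambda|\le1/4$,
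\[
\E e^{\lambda Y}\le1+\lambda+\sum_{m\ge2}(2|\lambda|)^m\le e^{\lambda+8\lambda^2}.
\]
By independence, $\E\cosh(\lambda M\Delta(\bv))\le e^{8M\lambda^2}$. Take $\lambda=\frac14\min\{1,\sqrt{k/M}\}$, so that $8M\lambda^2\le k/2$. Since $t^{2k}\le(2k)!\cosh t\le(2k)^{2k}\cosh t$,
\[
\big(\E\,\Delta(\bv)^{2k}\big)^{1/(2k)}\le\frac{2k\,e^{1/4}}{\lambda M}
=8e^{1/4}\max\Big\{\sqrt{\tfrac kM},\tfrac kM\Big\}.
\]
The lemma follows from $8e^{1/4}<11$. For sub-Gaussian $w_n$, the usual bound $\E Y^m\le C^mm!$ replaces the pairing count, and only the constants change.

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

Only the count (\ref{eq:count}) changes. Let $\mathcal{P}$ be the space of polynomials in $b_1,z_1,\dots,b_K,z_K$ that have total degree at most $k$ in the $b_l$, have total degree at most $kN$ in the $z_l$, and are invariant under permutations of the pairs $(b_l,z_l)$. Any product of $k$ entries of $\bv$ lies in $\mathcal{P}$. Thus $\Delta(\bv)^k$ is a linear combination of the $D=(\dim\mathcal{P})^2$ fixed functions $f_1\bar f_2$, with $f_1$ and $f_2$ in a basis of $\mathcal{P}$.

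By symmetry, a member of $\mathcal{P}$ is determined by the coefficients of the monomials $\prod_lb_l^{m_l}z_l^{n_l}$ with $n_1\ge\dots\ge n_K$. Put $d_l=n_l-n_{l+1}\ge0$, with $n_{K+1}=0$. The $d_l$ determine the $n_l$, and $\sum_ln_l=\sum_l l\,d_l$. The degree bounds therefore give $\sum_l(m_l+l\,d_l/N)\le2k$. We bound the number of such tuples by summing the weight $\exp\big(\frac16[2k-\sum_l(m_l+l\,d_l/N)]\big)$ over all integers $m_l,d_l\ge0$:
\begin{align*}
\dim\mathcal{P}&\le e^{k/3}\prod_{l=1}^K\frac{1}{(1-e^{-1/6})(1-e^{-l/(6N)})}\\
&\le e^{k/3}\,7^K\prod_{l=1}^K\Big(1+\frac{6N}{l}\Big)
=e^{k/3}\,7^K\binom{6N+K}{K}.
\end{align*}
The second inequality uses $(1-e^{-t})^{-1}\le1+1/t$ for $t>0$. As $K\le N$, the binomial coefficient is at most $(7eN/K)^K$. Since $49e<134$ and $e^{2/3}<2$,
\[
D\le(134N/K)^{2K}\,2^k\le\rho\,4^k.
\]
The remaining two steps in the proof of Theorem~\ref{thm:main} apply unchanged.

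\begin{thebibliography}{13}

\bibitem{RVM}
D.~Ramasamy, S.~Venkateswaran, and U.~Madhow, ``Compressive parameter estimation in AWGN,'' arXiv:1304.7539, 2013.

\bibitem{BDDW}
R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin, ``A simple proof of the restricted isometry property for random matrices,'' \emph{Constructive Approximation}, vol.~28, no.~3, pp.~253--263, 2008.

\bibitem{BW}
R.~Baraniuk and M.~Wakin, ``Random projections of smooth manifolds,'' \emph{Foundations of Computational Mathematics}, vol.~9, no.~1, pp.~51--77, 2009.

\bibitem{EW}
A.~Eftekhari and M.~B. Wakin, ``New analysis of manifold embeddings and signal recovery from compressive measurements,'' arXiv:1306.4748, 2013.

\bibitem{Dirksen}
S.~Dirksen, ``Dimensionality reduction with subgaussian matrices: a unified theory,'' arXiv:1402.3973, 2014.

\bibitem{MR}
W.~Mantzel and J.~Romberg, ``Compressed subspace matching on the continuum,'' arXiv:1407.5234, 2014.

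\bibitem{WCXY}
X.~Wu, J.-F. Cai, Z.~Xu, and Z.~Yang, ``Lifted restricted isometry property and fast algorithm for spectral compressed sensing with near-optimal sample complexity,'' arXiv:2610.18032, 2026.

\bibitem{ZK}
Y.~Zhang and J.~Kileel, ``Norming sets for tensor and polynomial sketching,'' arXiv:2506.05174, 2025.

\bibitem{AP}
J.~M. Altschuler and P.~A. Parrilo, ``Kernel approximation on algebraic varieties,'' arXiv:2106.02755, 2021.

\bibitem{LN}
R.~Lata{\l}a and P.~Nayar, ``Hadamard products and moments of random vectors,'' arXiv:1907.09812, 2019.

\bibitem{Barvinok}
A.~Barvinok, ``Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits,'' \emph{Foundations of Computational Mathematics}, vol.~2, pp.~393--412, 2002.

\bibitem{FR}
S.~Foucart and H.~Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{Achlioptas}
D.~Achlioptas, ``Database-friendly random projections,'' in \emph{Proc.\ ACM PODS}, 2001, pp.~274--281.

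\end{thebibliography}

\end{document}
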